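% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads

\topmatter
\title On spectral multiplicities forced by the maximal spectral type
\endtitle

\abstract For every $E\subset\Bbb N\cup\{\infty\}$ we construct an ergodic
transformation $T$ with non-discrete spectrum and with $E\cup\{1\}$ as its set
of spectral multiplicities, such that each ergodic transformation with the same
maximal spectral type is isomorphic to $T$. In particular, a maximal spectral
type with a continuous part can force the spectrum to be simple.
\endabstract
\endtopmatter

\document
\define\tr{\operatorname{tr}}

\head 0. Introduction
\endhead

Let $T$ be an invertible measure preserving transformation of a standard
probability space $(X,\goth B,\mu)$. The Koopman operator $U_Tf:=f\circ T$ is
described up to unitary equivalence by two invariants: the {\it maximal spectral
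type} $\sigma_T$ and the {\it multiplicity function}. We write $\Cal M(T)$ for
the essential range of the latter on the orthocomplement to the constants. A
central problem of the spectral theory of dynamical systems is to decide which
pairs of these invariants come from ergodic transformations (see \cite{KanL},
\cite{Da2}). We are concerned with the following part of it:
\roster
\item"---"
{\it To what extent does the maximal spectral type restrict the multiplicities?}
\endroster

Much is known when the type is left free. Every set containing 1 is of the form
$\Cal M(T)$ \cite{KL}. The same is true of every singleton \cite{Ag} and of every
set containing 2 (\cite{Da1}, which extends \cite{KaL}). Further examples are
collected in \cite{Da2}. These works do not address whether the types that they
produce also occur with other multiplicities.

Few links between the two invariants are known. For an ergodic $T$, the
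multiplicity function is symmetric, is invariant under the rotations by
eigenvalues and equals 1 at the atoms. If $\sigma_T$ is purely atomic then
$\sigma_T$ alone determines $T$ up to isomorphism. This is the Halmos--von
Neumann theorem \cite{HN}. The closest result for continuous spectrum comes from
the theorem of Foia\c s and Str\u atil\u a \cite{FS}: a Gaussian--Kronecker
transformation is determined by its Koopman operator. However, both invariants
are needed there. All Cartesian powers of a Gaussian transformation, including
the infinite one, have the same maximal spectral type. To the best of our
knowledge, no type has been known to impose an upper bound on the multiplicity
of its continuous part.

We show that the conclusion of the Halmos--von Neumann theorem holds for some
types that are not discrete. Moreover, the multiplicities which such a type
forces can be prescribed.

\proclaim{Main Theorem} Let $E$ be any subset of $\Bbb N\cup\{\infty\}$. There
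is an ergodic transformation $T$ with non-discrete spectrum such that
\roster
\item"\rom{(i)}" $\Cal M(T)=E\cup\{1\}$,
\item"\rom{(ii)}" every ergodic transformation $S$ with $\sigma_S\sim\sigma_T$
is isomorphic to $T$.
\endroster
\endproclaim

Nothing is assumed in (ii) about the multiplicities of $S$. Thus exactly one
multiplicity function is compatible with $\sigma_T$. Property (i) alone is the
theorem of \cite{KL}. The new property is (ii), and it is new already for
$E=\{1\}$.

\proclaim{Corollary} There is a non-discrete type $\sigma$ which is the maximal
spectral type of an ergodic transformation and such that every ergodic
transformation of type $\sigma$ has simple spectrum.
\endproclaim

For instance, the function equal to 1 on the atoms of $\sigma$ and to $n$ on its
continuous part meets all the necessary conditions listed above. Yet it is
realized only for $n=1$.

As in \cite{KL} and \cite{Da1}, our $T$ is a compact Abelian group extension by
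a cocycle of product type. Any two components of $U_T$ are either equivalent or
spectrally disjoint, and an algebraic lemma controls the sizes of the
equivalence classes. The difference is that the cocycle can be recovered from
$\sigma_T$. It is built from quadratic forms over finite fields, so that many of
the relevant Fourier coefficients vanish exactly. Weak limits of powers transfer
these zeros to every $S$ with $\sigma_S\sim\sigma_T$. There they become
approximate functional equations in an unbounded number of variables. We solve
them with errors independent of that number. For this we use two tools from the
theory of locally testable codes: the Reed--Muller test (\cite{A--R},
\cite{B--Z}) and a version of the direct product test of \cite{DS}.

The transformation $T$ has eigenvalues. We do not obtain weakly mixing examples
or sets without 1 (see Section 5).

Throughout, $C$ denotes absolute constants. In an argument involving a parameter
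$\epsilon>0$, we write $A\approx B$ for random variables with
$\Bbb P(A\ne B)\le C\epsilon$. Free variables are independent and uniformly
distributed unless stated otherwise. In proving a bound $C\epsilon$ for a
probability we may, and do, assume that $\epsilon$ is small.

\head 1. Algebraic lemmata
\endhead

For $n\ge2$, let $F_n$ be the field with $2^n$ elements and let
$\tr:F_n\to\Bbb F_2$ be the trace. Fix $\lambda_n$ with
$F_n=\Bbb F_2[\lambda_n]$.

\proclaim{Lemma 1.1} Given $E\subset\Bbb N\cup\{\infty\}$, there are a countable
$\Bbb F_2$-vector space $W$, linear maps $\kappa_n:W\to F_n$ and a partition of
$W$ into classes with the following properties. The set of the sizes of the
classes is $E\cup\{1\}$, the set $\{0\}$ is a class, and
\roster
\item"\rom{(i)}" if $w,w'$ are in the same class then
$\kappa_n(w)=0\Leftrightarrow\kappa_n(w')=0$ for all large $n$;
\item"\rom{(ii)}" if $w,w'$ are in different classes then exactly one of
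$\kappa_n(w),\kappa_n(w')$ is $0$ for infinitely many $n$ of each parity;
\item"\rom{(iii)}" if $w\ne w'$ and $0\ne(\chi_0,\chi_1)\in\Bbb F_2^2$ then
exactly one of $\kappa_n(w),\kappa_n(w')$ equals $\chi_0\lambda_n+\chi_1$ for
infinitely many $n$ of each parity.
\endroster
\endproclaim

\demo{Proof} Let $W$ have a basis $w_1,w_2,\dots$. Partition the basis into
classes whose sizes form the set $E\cup\{1\}$. Every other vector of $W$ is a
class by itself. Let $W_n$ be the span of $w_1,\dots,w_n$, so that
$\dim W_n=\dim F_n$. We put $\kappa_n(w_j):=0$ for $j>n$. On $W_n$ we allow only
three kinds of kernels:
\roster
\item"---" $\{0\}$,
\item"---" $\{0,w\}$, where $w$ is not a basis vector,
\item"---" the span of those basis vectors in $W_n$ that belong to one class.
\endroster
Then (i) holds.

Let $w,w'\in W_n$ be in different classes. If one of them is 0 then the first
kind of kernel contains exactly one of them. If both are basis vectors, use the
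third kind. Otherwise use the second. In (iii) we may assume that $w\ne0$, and
we take a bijection $W_n\to F_n$ sending $w$ to $\chi_0\lambda_n+\chi_1$. Thus
each of the countably many requirements can be met at any sufficiently large
$n$. It remains to allot infinitely many even and infinitely many odd $n$ to
each of them. \qed
\enddemo

Choose a basis of $F_n$ over $\Bbb F_2$. It identifies $F_n^3$ with
$\Bbb F_2^{I_n}$, where $I_n=I_n^1\sqcup I_n^2\sqcup I_n^3$ and $\#I_n^j=n$. For
$b\in F_n^3$, the symbols $b_1,b_2,b_3$ denote its components in $F_n$, while
$b_i$, $i\in I_n$, denote its binary coordinates. A dot stands for the standard
scalar product over $\Bbb F_2$. For $r\in F_n^3$, we set
$$
Q_r(b):=\tr(r_1b_2b_3+r_2b_3b_1+r_3b_1b_2).
$$
Then $Q_r(b+a)=Q_r(b)+Q_r(a)+\tr\det(r,a,b)$. In particular,
$$
Q_r(b+yr)=Q_r(b)+Q_r(yr),\qquad Q_r(yr)=\tr(r_1r_2r_3y^2),\qquad y\in F_n.
\tag1-1
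$$
Let $L_0:=\{0\}$. For $r\ne0$, let
$$
L_r:=\{\ell\in\Bbb F_2^{I_n}\mid \ell\cdot(yr)=Q_r(yr)\text{ for all }y\in F_n\}.
$$
This is a coset of the annihilator of the line $F_nr$. We have
$$
(-1)^{Q_r(b)}=\sum_{\ell\in L_r}q_\ell\,(-1)^{\ell\cdot b},
\qquad q_\ell^2=1/\#L_r.\tag1-2
$$
Indeed, for $r\ne0$ the functional $b\mapsto\tr\det(r,a,b)$ vanishes only when
$a\in F_nr$. Hence the square of the $\ell$-th coefficient is
$2^{-3n}\sum_{a\in F_nr}(-1)^{Q_r(a)+\ell\cdot a}$. Two facts follow directly
from the definition.
\roster
\item"(L1)" If $r_k\ne0$ then the restriction of a uniform $\ell\in L_r$ to
$I_n\setminus I_n^k$ is uniform. If $r_k$ is the only non-zero component of $r$
then $\ell$ vanishes on $I_n^k$.
\item"(L2)" Suppose that $r\ne r'$ and $(r_2,r_3)=(r_2',r_3')$. Then
$L_r=L_{r'}$ if and only if $r_2=r_3=0$ and $r_1r_1'\ne0$.
\endroster

Let $K\subset\{2,3,\dots\}$ be finite and let $V:=\bigoplus_{n\in K}F_n$. Put
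$\lambda:=(\lambda_n)_{n\in K}$ and let $\tr$ be the sum of the traces. The
minimal polynomials of the $\lambda_n$ are distinct, so $V=\Bbb F_2[\lambda]$.
Let $H:=\Bbb F_2^4$, with the standard basis $e_0,e_1,e_2,e_3$. Define
$Q:V^3\to H$ by
$$
Q(b):=(\tr(\lambda b_2b_3),\,\tr(b_2b_3),\,\tr(b_3b_1),\,\tr(b_1b_2)).
$$
For $\chi\in H$ we then have $\chi\cdot Q=Q_{r(\chi)}$, where
$r(\chi):=(\chi_0\lambda+\chi_1,\chi_2,\chi_3)$.

Write $D_af(b):=f(b+a)+f(b)$. We will use the following result (\cite{A--R}; see
\cite{B--Z, Theorem 1}): {\it if $f:\Bbb F_2^N\to\Bbb F_2$ and
$D_aD_{a'}D_{a''}f(b)\approx0$ then $f\approx f'$ for a polynomial $f'$ of
degree at most $2$.} The constant does not depend on $N$.

\proclaim{Lemma 1.2} Let $v:V^3\to H$ be such that
$$
\Bbb P_{b\in V^3,\,y\in V}\big(\chi\cdot v(b+yr(\chi))\ne\chi\cdot v(b)\big)
\le\epsilon\quad\text{for each }\chi\in H.
$$
Then $v(b)\approx Q(b+a)+Q(b)+c$ for some $a\in V^3$ and $c\in H$.
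\endproclaim

\demo{Proof} Let $v=(v_0,v_1,v_2,v_3)$. Up to $\approx$, the functions $v_0$ and
$v_1$ do not depend on $b_1$, $v_2$ does not depend on $b_2$, and $v_3$ does not
depend on $b_3$. Since $v_1=(v_1+v_2)+v_2$, we obtain
$$
D_{(0,y',0)}D_{(0,y,0)}v_1\approx D_{(0,y',0)}D_{(y,y,0)}v_1\approx0.
$$
As $\lambda$ is invertible, the same argument applies to each $v_j$ and each of
the two components on which it may depend. Now split three random directions
into their components. The third derivative of $v_j$ becomes a sum of 27 shifted
third derivatives. Each of them involves either the component on which $v_j$
does not depend or the same component twice. So it is $\approx0$.

We may therefore replace the $v_j$ with polynomials of degree at most 2. A
non-zero polynomial function of degree at most 2 over $\Bbb F_2$ is non-zero
with probability at least $1/4$. Hence the hypothesis now holds with
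$\epsilon=0$. By the above, up to additive constants,
$$
\alignat2
v_0&=\beta_0(b_2,b_3)+l_{02}(b_2)+l_{03}(b_3),&\quad
v_1&=\beta_1(b_2,b_3)+l_{12}(b_2)+l_{13}(b_3),\\
v_2&=\beta_2(b_1,b_3)+l_{21}(b_1)+l_{23}(b_3),&\quad
v_3&=\beta_3(b_1,b_2)+l_{31}(b_1)+l_{32}(b_2),
\endalignat
$$
where the $\beta$'s are bilinear and the $l$'s are linear over $\Bbb F_2$.

Take $\chi=e_1+e_2$, $e_1+e_3$ and $e_2+e_3$. We find that
$\beta_1=\beta_2=\beta_3=:\beta$ is symmetric and $l_{jk}=l_{kj}$ for
$j,k\ge1$. Next, $\chi=e_0+e_2$ and $\chi=e_0+e_3$ give
$$
\beta(\lambda x,y)=\beta_0(x,y)=\beta(x,\lambda y),\qquad
l_{02}(y)=l_{21}(\lambda y),\qquad l_{03}(y)=l_{31}(\lambda y).
$$
Since $V=\Bbb F_2[\lambda]$, it follows that $\beta(x,y)=\beta(1,xy)$. Finally,
$\chi=e_1+e_2+e_3$ and $b=0$ give $\beta(y,y)=0$. Every element of $V$ is a
square, so $\beta=\beta_0=0$. It remains to choose $a$ with
$l_{23}(y)=\tr(a_1y)$, $l_{13}(y)=\tr(a_2y)$ and $l_{12}(y)=\tr(a_3y)$. \qed
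\enddemo

\head 2. Stability lemmata, cocycles, weak limits of powers
\endhead

Let $Y=\prod_{i\in I}Y_i$ be a finite product of probability spaces. To {\it
resample} $y\in Y$ on $D\subset I$ is to replace the $y_i$, $i\in D$, with
independent copies. Denote the result by $\widetilde y$, and let $\Bbb E_D$ be
the averaging over these coordinates. If $f=\pm1$ then
$\Bbb P(f(\widetilde y)\ne f(y))=\frac12\|f-\Bbb E_Df\|^2$. This quantity
increases with $D$.

Decompose $L^2(Y)$ into the joint eigenspaces of the projections
$\Bbb E_{\{i\}}$. This gives two standard inequalities. If a random $D$ contains
each $i$ with probability at least $1/2$ then
$$
\Bbb E\,\|f-\Bbb E_Df\|^2\ge\tfrac12\|f-\Bbb E_If\|^2.\tag2-1
$$
If $D$ contains the indices independently with probability $1/4$ then
$$
\Bbb P(y\in A,\ \widetilde y\notin A)\ge\tfrac14\Bbb P(A)(1-\Bbb P(A))
\quad\text{for }A\subset Y.\tag2-2
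$$

The next lemma is a variant of the theorem of Dinur and Steurer \cite{DS}. We
prove it in the form that we need.

\proclaim{Lemma 2.1} Let $D$ be as in \thetag{2-2} and let $a:Y\to\Bbb F_2^I$.
Suppose that $a(\widetilde y)$ and $a(y)$ agree outside $D$ with probability at
least $1-\epsilon$. Then there are maps $a_i^*:Y_i\to\Bbb F_2$ such that
$a(y)\approx(a_i^*(y_i))_{i\in I}$.
\endproclaim

\demo{Proof} Let $I=\{1,\dots,N\}$. Let $a_i^*(y_i)$ be a most probable value of
$a_i(y)$ given $y_i$. Put
$$
B_m(y):=\{i\le m\mid a_i(y)\ne a_i^*(y_i)\},\quad
\beta_m:=\Bbb P(B_m\ne\emptyset),\quad \beta_m':=\Bbb P(\#B_m\ge2).
$$
Outside an event of probability at most $\epsilon$, we have
$B_m(\widetilde y)\setminus D=B_m(y)\setminus D$. Apply \thetag{2-2} to the set
$\{B_m\ne\emptyset\}$:
$$
\tfrac14\beta_m(1-\beta_m)\le\epsilon+\Bbb P(\emptyset\ne B_m(y)\subset D)
\le\epsilon+\tfrac14(\beta_m-\beta_m')+\tfrac1{16}\beta_m'.
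$$
Thus $3\beta_m'\le16\epsilon+4\beta_m^2$.

Let $A_i:=\{\min B_m=i\}$. Then $\Bbb P(A_i\mid y_i)\le1/2$. Applying
\thetag{2-2} with $y_i$ fixed, we get
$$
\Bbb P(y\in A_i,\ \widetilde y\notin A_i,\ i\notin D)\ge\tfrac3{32}\Bbb P(A_i).
$$
These events are disjoint. On each of them, outside the exceptional event,
$\#B_m(\widetilde y)\ge2$. Hence $\frac3{32}\beta_m\le\epsilon+\beta_m'$, and
therefore
$$
\beta_m\le68\epsilon+15\beta_m^2.
$$
The same estimate with the set $\{m\in B_m\}$ in place of $A_m$ gives
$\frac3{32}\Bbb P(m\in B_m)\le\epsilon$. So
$\beta_m\le\beta_{m-1}+11\epsilon$. Since $\beta_0=0$, induction yields
$\beta_m\le100\epsilon$ for all $m$, provided that $\epsilon\le10^{-4}$. \qed
\enddemo

Let $\Bbb T:=\Bbb R/\Bbb Z$. A measurable map $s:\Bbb T\to\Bbb F_2$ is called
{\it odd} if $s(t+\frac12)=s(t)+1$. The squared moduli of the Fourier
coefficients of $(-1)^s$ then form a probability $\rho_s$ on the odd integers.
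Let $s_*$ be the indicator of $[\frac12,1)$ and let $\rho:=\rho_{s_*}$. Thus
$\rho(k)=4/(\pi k)^2$ for odd $k$.

\proclaim{Lemma 2.2} Let $s$ be odd and let
$\eta(s):=\sum_k(\sqrt{\rho_s(k)}-\sqrt{\rho(k)})^2$. Then $s$ agrees with a
translate of $s_*$ outside a set of measure at most $C\eta(s)$.
\endproclaim

\demo{Proof} Let $f:=(-1)^s$. We may assume that $\eta:=\eta(s)<1/400$. Take any
$\delta$ with $100\eta<\delta<1/4$. By the Parseval identity and the triangle
inequality,
$$
\|f(\cdot+y)-f\|_2\le\sqrt{8y}+2\sqrt\eta\le\sqrt{10\delta}
\quad\text{for }0\le y\le\delta.
$$
Since $f=\pm1$, this means that $\|f(\cdot+y)-f\|_1\le5\delta$. So the
continuous function $\bar f:=\delta^{-1}\int_0^\delta f(\cdot+y)\,dy$ has total
variation at most 5, and $\|\bar f-f\|_1\le5\delta$.

Let $A_\pm:=\{\pm\bar f\ge1/2\}$. Then $A_-=A_++\frac12$. If these sets are not
empty, the number of passages between them in one turn around the circle is
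twice an odd number. Each passage contributes at least 1 to the variation. Hence
there are only two passages. So $A_+$ lies in a half-circle and $A_-$ lies in
its complement. The function equal to $1$ on this half-circle and to $-1$
elsewhere agrees with $f$ wherever $|\bar f-f|<1/2$. The remaining set has
measure at most $10\delta$. Now let $\delta\downarrow100\eta$. \qed
\enddemo

Let $Z_n:=(\Bbb T^2)^{I_n}$, with coordinates $(x_i,x_i')_{i\in I_n}$. We refer
to $n$ as a {\it block}. For $J\subset\{2,3,\dots\}$, put
$$
Z_J:=\prod_{n\in J}Z_n,\qquad G_J:=\bigoplus_{n\in J}Z_n,\qquad
\Xi_J:=\prod_{n\in J}(\Bbb Z^2)^{I_n}.
$$
When an infinite $J$ is fixed, we omit the subscript and write $G_{>k}$ for
$G_{J\cap(k,\infty)}$.

By an {\it action} of $G$ we mean a homomorphism into the group of measure
preserving transformations (mod 0) that is continuous on each $Z_n$. The
eigenprojections of the tori $Z_n$ commute. So the Koopman representation of an
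action has a projection-valued spectral measure on $\Xi$. The coordinates
$\xi_i,\xi_i'$ of a point of $\Xi$ are called its {\it digits}. Maximal spectral
types will be taken on the whole of $L^2$.

The group $G$ acts ergodically on $Z$ by translations. A {\it cocycle} is a
family of measurable maps $c(g,\cdot)$ from $Z$ to a finite $\Bbb F_2$-vector
space, continuous in measure on each $Z_n$, such that
$c(g+g',x)=c(g,x+g')+c(g',x)$. It satisfies
$$
c(g,x+g')+c(g,x)=c(g',x+g)+c(g',x).\tag2-3
$$
It is a {\it coboundary} if $c(g,x)=u(x+g)+u(x)$ for a measurable $u$. On every
torus $Z_K$ with $K$ finite, a cocycle is a coboundary. To see this, write
$x=(y,x'')\in Z_K\times Z_{J\setminus K}$, take a jointly measurable version of
$c$, and put $u(y,x''):=c(y-y_0,(y_0,x''))$ for a typical $y_0$.

We call $c$ {\it small on a subgroup} $A\subset G$ if
$$
\lim_{k\to\infty}\ \sup_{g\in A\cap G_{>k}}\Bbb P(c(g,x)\ne0)=0.
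$$

\proclaim{Lemma 2.3} A cocycle that is small on $G$ is a coboundary.
\endproclaim

\demo{Proof} We may assume that $c$ is $\Bbb F_2$-valued. Consider the unitary
representation $V_gf(x):=(-1)^{c(g,x)}f(x+g)$. For a large $k$, we have
$\|V_g1-1\|\le1/2$ on $G_{>k}$. Hence there are non-zero $G_{>k}$-invariant
vectors. The torus formed by the remaining blocks has an eigenvector among them.
Multiplying it by a character of this torus and taking the real or imaginary
part, we obtain a real $G$-invariant vector $f\ne0$. By ergodicity, $|f|$ is
constant. Define $u$ by $f=|f|(-1)^u$. \qed
\enddemo

We will also use two simple observations. First, a unitary operator which is a
strong limit of Koopman operators is a Koopman operator. Second:
\roster
\item"$(\circ)$" Let a finite $\Bbb F_2$-vector space act by transformations
commuting with an ergodic action of $G$. Then each of its non-zero eigenspaces
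contains a function with values $\pm1$.
\endroster
Indeed, the sign of a real eigenfunction lies in the same eigenspace. Patching
such signs together gives one with the largest support, and this support is
$G$-invariant.

We now pass from $G$ to a single transformation. Enumerate the circles in $G$ by
$j=1,2,\dots$, so that $\Xi=\Bbb Z^{\Bbb N}$. Let
$$
\Xi^*:=\{\xi\mid|\xi_j|\le2^j\text{ for all large }j\}.
$$
Choose inductively reals $\alpha_j>0$ and increasing integers $N_j$ such that
\roster
\item"---" $1,\alpha_1,\alpha_2,\dots$ are rationally independent,
\item"---" the set $\{k(\alpha_1,\dots,\alpha_j)\mid1\le k\le N_j\}$ is
$8^{-j}$-dense in $\Bbb T^j$,
\item"---" $\alpha_{j+1}<8^{-j}/N_j$.
\endroster
Put $g_j:=(\alpha_1,\dots,\alpha_j,0,\dots)\in G$ and
$\theta(\xi):=\sum_j\xi_j\alpha_j\in\Bbb T$ for $\xi\in\Xi^*$.

\proclaim{Lemma 2.4} Let $(T_g)_{g\in G}$ be an ergodic action whose maximal
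spectral type $\tau$ is carried by $\Xi^*$. Then $T:=\lim_jT_{g_j}$ exists, is
ergodic, has maximal spectral type $\theta_*\tau$ and has the same
multiplicities as the action. Every ergodic $S$ with
$\sigma_S\sim\theta_*\tau$ is equal to $\lim_jS_{g_j}$ for an ergodic action
$(S_g)_{g\in G}$ of maximal spectral type $\tau$.
\endproclaim

\demo{Proof} Given $g\in G$, choose $k_j\le N_j$ such that
$k_j(\alpha_1,\dots,\alpha_j)$ is $8^{-j}$-close to the first $j$ coordinates of
$g$. For $\xi\in\Xi^*$ and large $j$, the distance in $\Bbb T$ from
$k_j\theta(\xi)$ to $\langle\xi,g\rangle$ is at most
$$
8^{-j}\sum_{m\le j}|\xi_m|+N_j\sum_{m>j}2^m\alpha_m,
$$
which tends to 0. In particular, $\theta$ is one-to-one. Also,
$\langle\xi,g_j\rangle\to\theta(\xi)$. The first claim now follows from the
spectral theorem.

For the second claim, pull the spectral measure of $U_S$ back to $\Xi^*$ by
$\theta$. This defines a unitary representation $(U_g)$ of $G$ of type $\tau$,
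with $U_S^{k_j}\to U_g$ and $U_{g_j}\to U_S$ strongly. So each $U_g$ is a
Koopman operator, and the resulting action is ergodic. \qed
\enddemo

\head 3. A 16-point extension determined by its spectral type
\endhead

For each $n$, fix non-zero vectors $h_i\in H$, $i\in I_n$, which span $H$. Given
a family $s=(s_i,s_i')$ of odd maps, we define $P_n^s:Z_n\to H$ by
$$
P_n^s(x):=Q(b)+\sum_{i\in I_n}s_i'(x_i')h_i,\qquad\text{where }
b_i:=s_i(x_i)+s_i'(x_i').
$$
If all the odd maps equal $s_*$, we write simply $P_n$.

We compute the relevant Fourier coefficients. Let $r\in F_n^3$ and $\chi\in H$.
With $b_i=s_*(x_i)+s_*(x_i')$, consider the function
$$
(-1)^{Q_r(b)+\sum_i(\chi\cdot h_i)s_*(x_i')}
$$
on $Z_n$. Let $\nu_{r,\chi}$ be the probability formed by the squared moduli of
its Fourier coefficients. By \thetag{1-2}, it is sampled as follows.
\roster
\item"---" Choose $\ell\in L_r$ uniformly and put
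$\ell_i':=\ell_i+\chi\cdot h_i$.
\item"---" Given $\ell$, the digits are independent. The digit $\xi_i$ is $0$ if
$\ell_i=0$ and has law $\rho$ if $\ell_i=1$. The digit $\xi_i'$ depends on
$\ell_i'$ in the same way.
\endroster
For other odd maps, one only replaces $\rho$ with $\rho_{s_i}$ or $\rho_{s_i'}$.
In particular, almost surely
\roster
\item"(D1)" every digit is either zero or odd,
\item"(D2)" $(\xi_i\bmod2)_{i\in I_n}\in L_r$, and
$\xi_i+\xi_i'\equiv\chi\cdot h_i\pmod 2$ for all $i\in I_n$.
\endroster
A vector of digits is called {\it $\chi$-admissible at $n$} if its $n$-th block
satisfies (D1) and (D2) with $r=r(\chi)$. The next statement is a stable
converse to this computation. It is essential that its constant does not depend
on $K$.

\proclaim{Proposition 3.1} Let $K$ be finite and let $u:Z_K\to H$ be measurable.
Suppose that for each $\chi\in H$, all but at most $\epsilon$ of the squared
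Fourier mass of $(-1)^{\chi\cdot u}$ lies on vectors that are $\chi$-admissible
at every $n\in K$. Then $u\approx h+\sum_{n\in K}P_n^s$ for some $h\in H$ and
some family $s$ of odd maps.
\endproclaim

\demo{Proof} Let $I:=\bigsqcup_{n\in K}I_n=I^1\sqcup I^2\sqcup I^3$. Write
$$
x_i=t_i+p_i/2,\qquad x_i'=t_i'+p_i'/2,
$$
with $t_i,t_i'\in[0,\frac12)$ and $p,p'\in\Bbb F_2^I$. Put $b:=p+p'\in V^3$. We
use $(t,t',b,p')$ as coordinates on $Z_K$.

{\it Step 1: dependence on $b$ and $p'$.} Add a vector $d\in\Bbb F_2^I$ to both
$p$ and $p'$. By (D2), this multiplies each $\chi$-admissible character by
$(-1)^{\chi\cdot\sum d_ih_i}$. Hence, up to $\approx$, it adds $\sum d_ih_i$ to
$u$. Therefore $u\approx u_0(t,t',b)+\sum p_i'h_i$ for some $u_0$.

Now add $yr(\chi)$ to $p$ only, where $y\in V$. This multiplies each
$\chi$-admissible character by $(-1)^{\chi\cdot Q(yr(\chi))}$. By \thetag{1-1},
the function $v:=u_0+Q$ satisfies
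$\chi\cdot v(t,t',b+yr(\chi))\approx\chi\cdot v(t,t',b)$. Apply Lemma 1.2 for
each $(t,t')$ and average. We obtain
$$
u\approx Q(b+a(t,t'))+c(t,t')+\sum p_i'h_i\tag3-1
$$
for measurable maps $a$ and $c$ with values in $\Bbb F_2^I$ and $H$. Replacing
$\epsilon$ with $C\epsilon$, we may assume equality in \thetag{3-1}. Then
$$
(-1)^{\chi\cdot u}=\sum_{\ell\in L}q_\ell\,(-1)^{\ell\cdot a+\chi\cdot c}\,
(-1)^{\ell\cdot p+\ell'\cdot p'}.\tag3-2
$$
Here $L$ is the product of the sets $L_{r(\chi)}$ over $n\in K$,
$q_\ell^2=1/\#L$ and $\ell_i'=\ell_i+\chi\cdot h_i$.

The $\ell$-th term of \thetag{3-2} collects the frequencies with parities
$(\ell,\ell')$. Call $t_i$ {\it free} if $\ell_i=0$, and call $t_i'$ free if
$\ell_i'=0$. Projecting the $\ell$-th term onto the frequencies satisfying (D1)
amounts to averaging it over the free variables. Hence:
\roster
\item"$(*)$" for a uniform $\ell\in L$, resampling any set of free variables,
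chosen independently of $(t,t')$, changes $\ell\cdot a+\chi\cdot c$ with
probability at most $C\epsilon$.
\endroster

{\it Step 2: the map $a$.} Let $D\subset I$ be as in \thetag{2-2}. Fix $j\ne k$
in $\{1,2,3\}$ and take $\chi=e_k$. By (L1), $L$ consists of all vectors
vanishing on $I^k$. Let $\ell$ and $\widetilde\ell$ be independent and uniform
in $L$. We can realize $D\cap I^j$ as
$\{i\in I^j\mid\ell_i=\widetilde\ell_i=0\}$.

Resample the $t_i$, $i\in D\cap I^j$, and let $\Delta$ be the resulting change of
$a$. By $(*)$ for $\ell$ and for $\widetilde\ell$, we have
$(\ell+\widetilde\ell)\cdot\Delta\approx0$. Condition on $D\cap I^j$. The bits
$\ell_i+\widetilde\ell_i$ with $i\notin(D\cap I^j)\cup I^k$ are then independent
of one another and of $\Delta$. Each of them equals 1 with probability $1/2$ or
$2/3$. So if $\Delta$ is non-zero at such an $i$, then
$(\ell+\widetilde\ell)\cdot\Delta=1$ with conditional probability at least $1/3$.
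Using both values of $k\ne j$, we conclude that $\Delta$ vanishes outside
$D\cap I^j$ with probability at least $1-C\epsilon$.

The same holds when we resample the $t_i'$, $i\in D\cap I^j$. In that case we
realize $D\cap I^j$ by the condition
$\ell_i=\widetilde\ell_i=\chi\cdot h_i$. Performing these six resamplings one
after another, we obtain the hypothesis of Lemma 2.1 for $y_i=(t_i,t_i')$. So we
may assume that $a_i=a_i(t_i,t_i')$ for every $i$. Property $(*)$ persists with
a larger constant.

{\it Step 3: the map $c$.} Fix $j$. Consider those $\chi$ for which $r(\chi)$
has a non-zero component other than the $j$-th one. They span $H$. By (L1), the
restriction of $\ell$ to $I^j$ is uniform for each of them.

Resample the free $t_i$ with $i\in I^j$. This does not change $\ell\cdot a$. By
$(*)$, resampling $t$ on a uniformly random subset of $I^j$ therefore preserves
$c$ up to $\approx$. The complement of such a subset in $I^j$ is also uniformly
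random. Hence $c\approx c'(t')$ for some function $c'$.

Next, $\ell\cdot a+\chi\cdot c=\ell'\cdot a+\chi\cdot(c+\sum a_ih_i)$. So the
same argument with the free $t_i'$ gives $c+\sum a_ih_i\approx c''(t)$ for some
$c''$. Thus
$$
\sum_i a_i(t_i,t_i')h_i\approx c'(t')+c''(t).\tag3-3
$$
Take an independent copy $(\bar t,\bar t')$ of $(t,t')$ and put
$$
\delta_i:=a_i(t_i,t_i')+a_i(t_i,\bar t_i')+a_i(\bar t_i,t_i')
+a_i(\bar t_i,\bar t_i').
$$
The $\delta_i$ are independent, and $\sum\delta_ih_i\approx0$ by \thetag{3-3}.
Hence
$$
\prod_{i:\,\chi\cdot h_i=1}(1-2\Bbb P(\delta_i=1))\ge1-C\epsilon
\quad\text{for each }\chi\in H.
$$
The factors are non-negative, because $\Bbb E(-1)^{\delta_i}$ is the mean of a
square. Since every $h_i$ is non-zero, it follows that
$\sum_i\Bbb P(\delta_i=1)\le C\epsilon$.

Fixing a suitable $(\bar t,\bar t')$, we get
$a\approx(f_i(t_i)+f_i'(t_i'))_{i\in I}$ for some maps $f_i,f_i'$. Now
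\thetag{3-3} reads
$$
c'(t')+\sum f_i'(t_i')h_i\approx c''(t)+\sum f_i(t_i)h_i.
$$
The two sides are independent, so both are $\approx h$ for a constant $h$.
Substitute this into \thetag{3-1}, and put $s_i(x_i):=p_i+f_i(t_i)$ and
$s_i'(x_i'):=p_i'+f_i'(t_i')$. \qed
\enddemo

Fix an infinite $J\subset\{2,3,\dots\}$. A family $s$ of odd maps defines a
cocycle
$$
c^s(g,x):=\sum_{n\in J}\big(P_n^s(x+g)+P_n^s(x)\big),\qquad g\in G_J.
$$
The sum has finitely many non-zero terms. Write $c^*$ for this cocycle when all
the odd maps equal $s_*$. The {\it basic action} of $G_J$ is the action on
$Z_J\times H$ given by
$$
g(x,z):=(x+g,z+c^*(g,x)).
$$
For a probability $\nu$ on $\Xi_J$, let $[\nu]$ denote the type of a sum, with
positive weights, of the translates of $\nu$ by all finitely supported vectors.
Put
$$
\nu_\chi:=\bigotimes_{n\in J}\nu_{r(\chi),\chi},\qquad
\tau_J:=\sum_{\chi\in H}[\nu_\chi].
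$$

\proclaim{Theorem 3.2} Every ergodic action of $G_J$ with maximal spectral type
$\tau_J$ is isomorphic to the basic action.
\endproclaim

\demo{Proof} {\it Step 1: the action is an $H$-extension of $Z$.} Let $X$ be the
underlying space. Let $\Cal H_\chi\subset L^2(X)$ be the spectral subspace of
the set of $\xi$ such that $\xi_i+\xi_i'\equiv\chi\cdot h_i$ in all large
blocks. These sets are disjoint, and the one indexed by $\chi$ carries
$[\nu_\chi]$. So $L^2(X)=\bigoplus_\chi\Cal H_\chi$.

Given $h\in H$, write it as a sum of some of the $h_i$, $i\in I_n$. Consider the
element of $Z_n$ which adds $\frac12$ to the corresponding $x_i$ and $x_i'$. As
$n\to\infty$, the Koopman operators of these elements converge strongly on
$\Cal H_\chi$ to the scalar $(-1)^{\chi\cdot h}$. Thus $H$ acts on $X$, commutes
with $G$ and has the $\Cal H_\chi$ as its eigenspaces.

The space $\Cal H_0$ is the $L^2$-space of a factor with discrete spectrum. Its
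eigenvalues are all the finitely supported vectors, and they are simple by
ergodicity. So this factor is $Z$. Apply $(\circ)$ to
$\Cal H_{e_0},\dots,\Cal H_{e_3}$. We obtain a map $z:X\to H$ such that
$\Cal H_\chi=(-1)^{\chi\cdot z}L^2(Z)$ for all $\chi$. Hence $X=Z\times H$, and
$G$ acts by means of a cocycle $c$. The spectral measure of $(-1)^{\chi\cdot z}$
is absolutely continuous with respect to $[\nu_\chi]$.

{\it Step 2: approximation on finitely many blocks.} We claim that for each
$\epsilon>0$ there is $k'$ with the following property. For every finite
$K\subset J\cap(k',\infty)$, there is a family $s$ such that
$$
c(g,x)\approx c^s(g,x)\quad\text{for uniform }g\in Z_K,\ x\in Z.\tag3-4
$$

First choose $k$ such that, for each $\chi$, the spectral measure of
$(-1)^{\chi\cdot z}$ gives mass at least $1-\epsilon$ to the $\xi$ that are
$\chi$-admissible at all $n>k$. The functions $c(g',\cdot)$ with
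$g'\in Z_{J\cap[2,k]}$ form a compact set for convergence in measure. So there
is $k'>k$ such that they are all $\epsilon$-close to functions of the blocks
$n\le k'$. By \thetag{2-3}, if $g\in G_{>k'}$ then resampling the blocks
$n\le k$ of $x$ changes $c(g,x)$ with probability at most $2\epsilon$.

Given $K$, use compactness again to find $N>\max K$ such that all $c(g,\cdot)$,
$g\in Z_K$, are $\epsilon$-close to functions of the blocks $n\le N$. Let
$K':=J\cap(k,N]$. On $Z_{K'}$ the cocycle $c$ is the coboundary of a function
$u(y,x'')$, where $y\in Z_{K'}$ and $x''\in Z_{J\setminus K'}$. For $g\in Z_K$,
resampling $x''$ preserves $c(g,x)$ up to $\approx$. Moreover, the projection to
$\Xi_{K'}$ of the spectral measure of $(-1)^{\chi\cdot z}$ is the average over
$x''$ of the squared Fourier mass of $(-1)^{\chi\cdot u(\cdot,x'')}$.

By the Markov inequality, there is a point $x_0''$ such that $u(\cdot,x_0'')$
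satisfies the hypothesis of Proposition 3.1 with $C\epsilon$, and
$$
c(g,(y,x''))\approx u(y+g,x_0'')+u(y,x_0'').
$$
Now Proposition 3.1 yields \thetag{3-4}.

{\it Step 3: the cocycle is of product type.} Choose $k_1<k_2<\cdots$ in $J$
such that $k_m$ serves as $k'$ for $\epsilon=2^{-m}$. Apply Step 2 to each
$K_m:=J\cap(k_m,k_{m+1}]$. This provides odd maps in all blocks $n>k_1$. In the
remaining blocks use $s_*$. Let $s$ be the resulting family.

Every $g\in Z_{K_m}$ is a sum of two uniformly distributed elements of
$Z_{K_m}$. The cocycle identity therefore gives
$$
\Bbb P(c(g,x)\ne c^s(g,x))\le C2^{-m}\quad\text{for all }g\in Z_{K_m}.
$$
Summing over $m$, we see that $c+c^s$ is small on $G$. By Lemma 2.3, after
adding a function of $x$ to $z$, we have $c=c^s$.

{\it Step 4: identification of the odd maps.} Fix $j\ne k$ in $\{1,2,3\}$ and
let $\chi=e_k$. Project the spectral measure of $(-1)^{\chi\cdot z}$ to the
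digits $\xi_i$ with $i\in\bigsqcup_nI_n^j$. By (L1), the projection is
$\bigotimes_i\frac12(\delta_0+\rho_{s_i})$. It is absolutely continuous with
respect to $[\bigotimes_i\frac12(\delta_0+\rho)]$.

Two product measures are mutually singular when the squared Hellinger distances
of their factors have infinite sum \cite{Kak}. Translation by a finitely
supported vector affects only finitely many factors. Hence
$\sum_i\eta(s_i)<\infty$. In the same way, $\sum_i\eta(s_i')<\infty$. This holds
for each $j$.

By Lemma 2.2 and the Borel--Cantelli lemma, there is $x^0\in Z$ such that the
sum
$$
u(x):=\sum_{n\in J}\big(P_n^s(x)+P_n(x+x^0)\big)
$$
has finitely many non-zero terms for a.e. $x$. The map
$(x,z)\mapsto(x+x^0,z+u(x))$ is the required isomorphism. \qed
\enddemo

\head 4. Proof of Main Theorem
\endhead

From now on $J=\{2,3,\dots\}$. Let $J_0$ and $J_1$ be the sets of its even and
odd elements. Take $W$ and $(\kappa_n)$ from Lemma 1.1 and put
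$\Gamma:=H\times H\times W$. Let $\gamma=(\chi^0,\chi^1,w)\in\Gamma$. For a block
$n$, write $\chi:=\chi^{n\bmod2}$, and define a function on $Z_n$ by
$$
\psi_{n,\gamma}(x):=\chi\cdot P_n(x)+\tr(\kappa_n(w)b_2b_3),
\qquad b_i=s_*(x_i)+s_*(x_i').
$$
The squared Fourier mass of $(-1)^{\psi_{n,\gamma}}$ is
$\nu_{r_n(\gamma),\chi}$, where
$$
r_n(\gamma):=(\chi_0\lambda_n+\chi_1+\kappa_n(w),\,\chi_2,\,\chi_3).
$$
Let $\nu_\gamma$ be the product of these probabilities over $n\in J$. The
cocycles
$$
c_\gamma(g,x):=\sum_n\big(\psi_{n,\gamma}(x+g)+\psi_{n,\gamma}(x)\big)
$$
depend linearly on $\gamma$. So they define a skew product action
$(T_g)_{g\in G}$ on $Z\times\widehat\Gamma$. Its Koopman representation is the
orthogonal sum, over $\gamma\in\Gamma$, of the representations
$$
U_{g,\gamma}f(x):=(-1)^{c_\gamma(g,x)}f(x+g),\qquad f\in L^2(Z).
$$

\proclaim{Lemma 4.1} The action $(T_g)$ is ergodic and its spectrum is not
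discrete. Its maximal spectral type is $\tau:=\sum_\gamma[\nu_\gamma]$, and
$\tau$ is carried by $\Xi^*$. Its set of multiplicities is $E\cup\{1\}$.
\endproclaim

\demo{Proof} Fix $\gamma$ and $k$, and let
$\phi:=\prod_{n\le k}(-1)^{\psi_{n,\gamma}}$. The product of $\phi$ with a
character $\zeta$ of $Z_{[2,k]}$ has spectral measure $\delta_\zeta$ on the
blocks $n\le k$, times the factors of $\nu_\gamma$ with $n>k$. These vectors
span $L^2(Z_{[2,k]})$ and have mutually singular spectral measures. So
$L^2(Z_{[2,k]})$ is contained in a cyclic subspace. Letting $k\to\infty$, we see
that the $\gamma$-component has simple spectrum (\cite{Da2, Lemma 2.3}) and
maximal spectral type $[\nu_\gamma]$.

Since $\rho(\{|k|>M\})\le C/M$, the Borel--Cantelli lemma shows that $\tau$ is
carried by $\Xi^*$. Let $\gamma\ne0$. By Lemma 1.1(ii), infinitely many factors
of $\nu_\gamma$ have $(r_n(\gamma),\chi)\ne(0,0)$. All atoms of such a factor
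have mass at most $1/2$. So $\nu_\gamma$ is continuous. In particular, the
action is ergodic.

We compare $[\nu_\gamma]$ and $[\nu_{\gamma'}]$. If the $H\times H$-parts of
$\gamma$ and $\gamma'$ differ then these types are mutually singular by (D2).
Suppose that these parts are both equal to $(\chi^0,\chi^1)$. If
$L_{r_n(\gamma)}=L_{r_n(\gamma')}$ for all large $n$ then the types coincide.
Otherwise, after possibly interchanging $\gamma$ and $\gamma'$, there are
infinitely many $n$ for which at most half of $L_{r_n(\gamma)}$ lies in
$L_{r_n(\gamma')}$. Then the types are mutually singular by (D2) and the
independence of the blocks.

Now apply (L2). If $(\chi^0,\chi^1)\ne0$ then Lemma 1.1(iii) shows that the
types coincide only for $w=w'$. If $(\chi^0,\chi^1)=0$ then Lemma 1.1(i), (ii)
show that they coincide exactly when $w$ and $w'$ are in the same class. So the
multiplicities are 1 and the sizes of the classes. \qed
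\enddemo

\proclaim{Proposition 4.2} Every ergodic action of $G$ with maximal spectral
type $\tau$ is isomorphic to $(T_g)_{g\in G}$.
\endproclaim

\demo{Proof} Let $X$ be the underlying space.

{\it Step 1: two basic factors.} The $G_{J_1}$-invariant functions form the
spectral subspace of the set of $\xi$ that vanish in all odd blocks. This set is
$[\nu_\gamma]$-null unless $\chi^1=0$ and $w=0$. So these functions define a
factor on which $G_{J_0}$ acts ergodically with type $\tau_{J_0}$. By Theorem
3.2, it is the basic action. The same holds with the parities interchanged. The
two factors are independent, because $G_{J_1}$ fixes one of them and is ergodic
on the other.

We thus have a factor map $(x,z^0,z^1):X\to Z\times H\times H$. For
$\omega=(\chi^0,\chi^1)\in H\times H$, put
$$
f_\omega:=(-1)^{\chi^0\cdot z^0+\chi^1\cdot z^1},\quad\text{so that}\quad
f_\omega\circ g=(-1)^{c_{(\omega,0)}(g,x)}f_\omega.
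$$
The atomic part of $\tau$ corresponds to the subspace $L^2(Z)$, since the
eigenvalues are simple.

Take the limits from Step 1 of Theorem 3.2 along even and along odd blocks. They
give an action of $H\times H$ on $X$ commuting with $G$. Its $\omega$-eigenspace
$\Cal H_\omega$ is the spectral subspace of type $\sum_w[\nu_{(\omega,w)}]$. We
have $f_\omega\in\Cal H_\omega$, and hence $\Cal H_\omega=f_\omega\Cal H_0$.

{\it Step 2: decomposition of $\Cal H_0$.} Let $B\subset G$ be the group of
elements of order at most 2. In the coordinates from Proposition 3.1, it acts by
translations of $p$ and $p'$. We define some subgroups of $B$ block by block:
\roster
\item"---" $B_0$ adds the same vector to $p$ and $p'$,
\item"---" $B_j$ adds to $p$ a vector supported on $I_n^j$, for $j=1,2,3$,
\item"---" $A_w$ adds to $p$ a vector $y(\kappa_n(w),1,0)$ with $y\in F_n$,
\item"---" $A_w'$ adds to $p$ a vector $y(\kappa_n(w),0,1)$ with $y\in F_n$.
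\endroster
In each block, $B=B_0+B_1+B_2+B_3$, $B_2\subset B_1+A_w$ and
$B_3\subset B_1+A_w'$.

For such a subgroup $A$, call $f\in L^2(X)$ {\it $A$-stable} if
$\sup_{g\in A\cap G_{>k}}\|f\circ g-f\|\to0$ as $k\to\infty$. Equivalently, the
spectral measure of $f$ is carried by the $\xi$ which annihilate $A\cap G_{>k}$
for some $k$. The $A$-stable functions form the closure of the union over $k$ of
the spaces of $A\cap G_{>k}$-invariant functions. So they form the $L^2$-space
of an $H\times H$-invariant factor that contains $Z$.

By (D2), every function in $\Cal H_0$ is $B_0$-stable and $B_1$-stable. If it is
also $A_w$-stable then it is $B_2$-stable. By (L1) and Lemma 1.1(ii), it then
has no component of type $[\nu_{(0,w')}]$ with $w'\ne0$. Hence
$$
\text{every $A_w$-stable function in $\Cal H_0$ belongs to $L^2(Z)$.}\tag4-1
$$

Let $\omega_2:=(e_2,e_2)$. By the proof of Lemma 4.1, the space
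$\Cal H_{\omega_2}$ is the orthogonal sum of non-zero subspaces $\Cal K_w$ of
types $[\nu_{(\omega_2,w)}]$, $w\in W$. Since
$r_n(\omega_2,w)=(\kappa_n(w),1,0)$, the same proof and \thetag{1-1} show that
$\Cal K_w$ consists exactly of the $A_w$-stable functions in
$\Cal H_{\omega_2}$. Apply $(\circ)$ in the factor of $A_w$-stable functions. We
find a function $\Phi_w\in\Cal K_w$ with values $\pm1$. By \thetag{4-1},
$\Cal K_w=\Phi_wL^2(Z)$. Put $u_w:=\Phi_wf_{\omega_2}\in\Cal H_0$. Then
$$
L^2(X)=\bigoplus_{\omega,w}f_\omega u_wL^2(Z),\qquad
u_w\circ g=(-1)^{d_w(g,x)}u_w\tag4-2
$$
for some $\Bbb F_2$-valued cocycles $d_w$ on $Z$. Write $c_w:=c_{(0,w)}$. We fix
$w$ and prove that $d:=d_w+c_w$ is a coboundary.

{\it Step 3: $d$ is small on $B$.} The cocycle $d_w$ is small on $B_0$ and $B_1$,
and every $c_{w'}$ vanishes on these groups. Next, $d_w+c_{(\omega_2,0)}$ is the
cocycle of $\Phi_w$, so it is small on $A_w$. By \thetag{1-1},
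$c_w+c_{(\omega_2,0)}$ vanishes on $A_w$. Hence $d$ is small on $B_0$, $B_1$ and
$B_2$.

Repeat Step 2 with $\omega_3:=(e_3,e_3)$. It gives
$\Cal H_{\omega_3}=\bigoplus_{w'}\Phi_{w'}'L^2(Z)$, where $\Phi_{w'}'=\pm1$ is
$A_{w'}'$-stable. For some $w'$, the conditional expectation of
$u_wf_{\omega_3}\Phi_{w'}'$ on $Z$ is non-zero. The product of this expectation
with $u_wf_{\omega_3}\Phi_{w'}'$ is $G$-invariant, so it is a non-zero constant.
Thus $u_wf_{\omega_3}$ is $A_{w'}'$-stable. As above, it follows that
$d_w+c_{w'}$ is small on $B_3$.

Let $g\in B_2$ and $g'\in B_3$ add $(0,y,0)$ and $(0,0,y')$ in one block $n$.
For the cocycle $c_w$, both sides of \thetag{2-3} equal $\tr(\kappa_n(w)yy')$.
Now write \thetag{2-3} for $d_w$. With probability tending to 1 as
$n\to\infty$, uniformly in $y$ and $y'$, its left side is
$\tr(\kappa_n(w)yy')$ and its right side is $\tr(\kappa_n(w')yy')$. So
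$\kappa_n(w)=\kappa_n(w')$ for all large $n$. By Lemma 1.1(iii), $w=w'$. Hence
$d$ is small on $B$.

{\it Step 4: $d$ is small on $G$.} Given $\epsilon>0$, choose $k$ such that
\roster
\item"---" $\Bbb P(d(g,x)\ne0)\le\epsilon$ for all $g\in B\cap G_{>k}$,
\item"---" the spectral measure of $u_w$ gives mass at least $1-\epsilon$ to the
$\xi$ satisfying (D1) in all blocks $n>k$.
\endroster
Let $K\subset J\cap(k,\infty)$ be finite. On $Z_K$, the cocycle $d$ is the
coboundary of a function $\delta$. By the first condition,
$\delta\approx\delta_0(t,t',x'')$ for some $\delta_0$, where
$x''\in Z_{J\setminus K}$.

On $Z_K$, the cocycle $d_w$ is the coboundary of
$\delta+\sum_{n\in K}\psi_{n,(0,w)}$. Consider the function
$$
(-1)^{\delta_0+\sum_{n\in K}\psi_{n,(0,w)}}
=\sum_{\ell\in L}q_\ell\,(-1)^{\delta_0}(-1)^{\ell\cdot p+\ell\cdot p'},
\qquad L:=\prod_{n\in K}L_{(\kappa_n(w),0,0)}.
$$
By the second condition, its squared Fourier mass on the frequencies violating
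(D1) is at most $C\epsilon$ on average over $x''$. As in \thetag{3-2}, this
average equals $\Bbb E\,\|(-1)^{\delta_0}-\Bbb E_D(-1)^{\delta_0}\|^2$. Here $D$
consists of the pairs $(t_i,t_i')$ with $\ell_i=0$, and $\ell$ is uniform in
$L$. By (L1), each pair lies in $D$ with probability at least $1/2$.

So \thetag{2-1} shows that $\delta$ is $\approx$ a function of $x''$ alone.
Hence $\Bbb P(d(g,x)\ne0)\le C\epsilon$ for all $g\in Z_K$. As $K$ was
arbitrary, $d$ is small on $G$.

By Lemma 2.3, we can multiply each $u_w$ by a $\pm1$-valued function of $x$ so
that $d_w=c_w$. Then $u_wu_{w'}u_{w+w'}$ is $G$-invariant, and so it is
constant. Keep the $u_w$ on a basis of $W$ and adjust the signs of the others.
This makes $w\mapsto u_w$ multiplicative. The functions $x$ and $f_\omega u_w$
now define an equivariant map $X\to Z\times\widehat\Gamma$. By \thetag{4-2}, it
preserves the measure and is an isomorphism. \qed
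\enddemo

\demo{Proof of Main Theorem} Let $T:=\lim_jT_{g_j}$. By Lemmata 2.4 and 4.1, $T$
is ergodic, its spectrum is not discrete, $\sigma_T\sim\theta_*\tau$ and
$\Cal M(T)=E\cup\{1\}$.

Let $S$ be ergodic with $\sigma_S\sim\sigma_T$. By Lemma 2.4,
$S=\lim_jS_{g_j}$ for an ergodic action $(S_g)$ of type $\tau$. By Proposition
4.2, there is an isomorphism that conjugates $S_g$ to $T_g$ for all $g\in G$.
Passing to the limit along $(g_j)$, we see that it conjugates $S$ to $T$. \qed
\enddemo

\head 5. Concluding remarks
\endhead

The transformation $T$ is an extension of the rotation by
$(\alpha_1,\alpha_2,\dots)$ on $\Bbb T^{\Bbb N}$ by a compact group of exponent
2. For the Corollary a finite group suffices. The proof of Lemma 4.1 shows that
the basic action is ergodic and has simple spectrum of type $\tau_J$. So Theorem
3.2 and Lemma 2.4 give a 16-point extension of a rotation that has non-discrete
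simple spectrum and is determined by its maximal spectral type.

Eigenfunctions are used in an essential way, since they identify the base $Z$.
Consequently, all the sets of multiplicities that we obtain contain 1. We do not
know whether a weakly mixing transformation can be determined by its maximal
spectral type. Such a transformation cannot satisfy
$\sigma_T*\sigma_T\ll\sigma_T$ and have an essential multiplicity different from
$\infty$, because its infinite Cartesian power would then have the same type. In
particular, it remains open whether the sets $E\cup\{2\}$ realized in \cite{Da1}
can be forced by the type when $1\notin E$.

\Refs
\widestnumber\key{KanL}

\ref\key Ag \by O. N. Ageev
\paper The homogeneous spectrum problem in ergodic theory
\jour Invent. Math. \vol 160 \yr 2005 \pages 417--446
\endref

\ref\key A--R \by N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn and D. Ron
\paper Testing Reed--Muller codes
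\jour IEEE Trans. Inform. Theory \vol 51 \yr 2005 \pages 4032--4039
\endref

\ref\key B--Z
\by A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan and D. Zuckerman
\paper Optimal testing of Reed--Muller codes \paperinfo arXiv:0910.0641
\endref

\ref\key Da1 \by A. I. Danilenko
\paper On new spectral multiplicities for ergodic maps
\jour Studia Math. \vol 197 \yr 2010 \pages 57--68
\endref

\ref\key Da2 \by A. I. Danilenko
\paper A survey on spectral multiplicities of ergodic actions
\paperinfo arXiv:1104.1961
\endref

\ref\key DS \by I. Dinur and D. Steurer
\paper Direct product testing
\paperinfo IEEE Conference on Computational Complexity, 2014; ECCC TR13-179
\endref

\ref\key FS \by C. Foia\c s and S. Str\u atil\u a
\paper Ensembles de Kronecker dans la th\'eorie ergodique
\jour C. R. Acad. Sci. Paris S\'er. A \vol 267 \yr 1968 \pages 166--168
\endref

\ref\key HN \by P. R. Halmos and J. von Neumann
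\paper Operator methods in classical mechanics, II
\jour Ann. of Math. \vol 43 \yr 1942 \pages 332--350
\endref

\ref\key Kak \by S. Kakutani
\paper On equivalence of infinite product measures
\jour Ann. of Math. \vol 49 \yr 1948 \pages 214--224
\endref

\ref\key KanL \by A. Kanigowski and M. Lema\'nczyk
\paper Spectral theory of dynamical systems \paperinfo arXiv:2006.11616
\endref

\ref\key KaL \by A. Katok and M. Lema\'nczyk
\paper Some new cases of realization of spectral multiplicity function for
ergodic transformations
\jour Fund. Math. \vol 206 \yr 2009 \pages 185--215
\endref

\ref\key KL \by J. Kwiatkowski, Jr. and M. Lema\'nczyk
\paper On the multiplicity function of ergodic group extensions, II
\jour Studia Math. \vol 116 \yr 1995 \pages 207--215
\endref

\endRefs
\enddocument
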